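\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{cor}[thm]{\bf Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{\bf Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}

\def \A{\mathbb{A}}
\def \G{\mathbb{G}_m}
\def \Q{\mathbb{Q}}
\def \C{\mathbb{C}}
\def \P{\mathbb{P}}
\def \L{\mathbb{L}}
\def \Ab{\mathcal{A}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Rational smoothness and algebraic rational cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a rationally smooth complex projective variety on which a connected reductive group acts with complexity at most two and with finitely many torus fixed points. We show that the Bia{\l}ynicki-Birula cells of $X$ are algebraic rational cells, that the cycle map of $X$ is an isomorphism, and that its operational Chow ring satisfies Poincar\'e duality. In complexity two this uses the recent proof of Bloch's conjecture for surfaces. With no bound on the complexity, we show that if every rational cell is an algebraic rational cell, then every smooth projective hypersurface has a finite-dimensional motive. We also give a spherical algebraic rational cell which is not rationally smooth.
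\end{abstract}

\maketitle

\section{Introduction and motivation}

Let $\G$ act on a complex projective variety $X$ with finitely many fixed points $x_1,\ldots,x_m$. Sorting the points of $X$ by their limits yields the cells
$$C_j=\{x\in X\;|\;\lim_{t\to 0}tx=x_j\}.$$
For smooth $X$ these are affine spaces \cite{bb}, and so the Chow groups of $X$ agree with its homology. One would like to keep this conclusion, over $\Q$, when $X$ is only {\em rationally smooth}, that is, a rational homology manifold.

Two substitutes for affine space have been proposed to this end. Both are affine varieties $Y$ with a torus action and an attractive fixed point. One calls $Y$ a {\em rational cell} if it is rationally smooth \cite{go:cells}, and an {\em algebraic rational cell} if it has the rational Chow groups of affine space \cite{go:alg}. Gonzales showed that a variety filtered by algebraic rational cells has its equivariant Chow group freely generated by the cell closures. He also showed that a filtration of a {\em spherical} variety by rational cells is of this kind \cite[Theorem 6.3]{go:alg}. That argument rests on Totaro's theorem for varieties with finitely many orbits of a solvable group \cite{to}. The relation between the two notions in general was left open \cite[Remark 3.8]{go:alg}. Related comparisons between Chow-theoretic and Hodge-theoretic conditions on singularities are studied in \cite{bu}.

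\smallskip

The purpose of this paper is to go beyond finitely many orbits, and to measure the difficulty of the general question. Recall that the {\em complexity} of a $G$-variety is the codimension of a general Borel orbit; spherical varieties have complexity zero. We prove that rational smoothness suffices in complexity at most two, in every dimension, and with no assumption on the singularities of the cells. We do not settle the question in higher complexity. We show instead that a positive answer would prove the Kimura--O'Sullivan conjecture for all smooth hypersurfaces.

In complexity two we rely on Bloch's conjecture for surfaces with $p_g=0$, whose proof is given in the preprint \cite{oai}. Some input of this kind is unavoidable (Remark \ref{fake.rem}). The results in complexity at most one, Example \ref{sph.ex}, and Section 5 do not depend on \cite{oai}.

\smallskip

The paper is organized as follows. Section 2 collects the results we quote. In Section 3 we show that rational cells of complexity at most two are algebraic (Theorem \ref{cell.thm}, Corollary \ref{cell.cor}). The point is that the holomorphic two-forms of the various orbit spaces cannot cancel in the Hodge--Deligne polynomial. We also show that the converse fails, already for spherical varieties (Example \ref{sph.ex}). Section 4 contains the main result, Theorem \ref{main.thm}, on rationally smooth projective varieties. Finally, in Section 5 we attach an explicit rational cell to each smooth hypersurface $Y$. If this cell is algebraic, then the motive of $Y$ is finite-dimensional (Theorem \ref{kimura.thm}).

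\section{Preliminaries}

\subsection*{Conventions and notation}
We work over $\C$. A variety is a reduced separated scheme of finite type. Chow groups $A_*$, operational Chow groups $A^*$, (co)homology and motives have rational coefficients.

We denote by $G$ a connected reductive group, possibly a torus, and by $T$ a maximal torus of $G$. Torus actions are locally linear. A projective $G$-variety is a closed $G$-stable subvariety of $\P(V)$, for some $G$-module $V$.

If $Y$ is an affine variety with an attractive fixed point $y$, we write $\P(Y)=(Y\setminus\{y\})/\G$, for a contracting one-parameter subgroup $\G$. By \cite[Lemma 3.2]{go:alg}, the following are equivalent, and they define algebraic rational cells:
\begin{enumerate}[(i)]
\item $A_k(\P(Y))\simeq\Q$ for $0\leq k<\dim Y$;
\item $A_*(Y)$ is one-dimensional.
\end{enumerate}

\subsection{Motives of abelian type}
Let $DM$ be Voevodsky's category of geometric motives \cite{vo}, and put $\L^k=\Q(k)[2k]$. Each variety $Y$ has a motive with compact support $M^c(Y)$, equal to $M(Y)$ when $Y$ is complete. A closed subvariety $Z\subset Y$ gives a distinguished triangle
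$$M^c(Z)\to M^c(Y)\to M^c(Y\setminus Z)\to M^c(Z)[1].$$
Moreover,
$$M^c(Y\times Y')=M^c(Y)\otimes M^c(Y'),\quad M^c(\A^1)=\L,\quad A_k(Y)=\Hom(\L^k,M^c(Y)).$$
The Betti realization of $M^c(Y)$ computes Borel--Moore homology, and it induces the cycle map on $A_k(Y)$.

Let $\Ab\subset DM$ be the triangulated tensor subcategory generated by the direct summands of motives of abelian varieties and their Tate twists. It contains $M^c(Y)$ whenever $\dim Y\leq 1$.

\begin{thm}[\protect{\cite[Theorem 1.12]{wi}}]\label{cons.thm}
A morphism in $\Ab$ whose Betti realization is an isomorphism is an isomorphism. \hfill$\square$
\end{thm}

\begin{thm}[\cite{bkl}, \cite{oai}]\label{bloch.thm}
Let $S$ be a smooth connected projective surface with $p_g(S)=0$. Then the Albanese kernel of $S$ vanishes. \hfill$\square$
\end{thm}

By \cite{kmp}, this says that the transcendental summand $t_2(S)$ of $M(S)$ is zero. The other summands are Tate motives and twists of the first homology motive of an abelian variety. Hence $M(S)\in\Ab$.

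\subsection{Actions of solvable groups}
Let $B$ be a connected solvable linear algebraic group and let $Y$ be a $B$-variety. The {\em modality} $\md(B,Y)$ is the maximum of ${\rm trdeg}\,\C(Z)^B$ over the irreducible closed $B$-stable subvarieties $Z\subset Y$. It does not increase on passing to a locally closed $B$-stable subvariety.

The next result is due to Rosenlicht; see \cite{bri:sol}.

\begin{thm}\label{ros.thm}
Every irreducible $B$-variety $Z$ has a dense open $B$-stable subset isomorphic to $S\times\G^r\times\A^s$, where $\C(S)=\C(Z)^B$. \hfill$\square$
\end{thm}

\begin{thm}[\cite{vi}, \cite{kn}]\label{vin.thm}
Let $X$ be an irreducible $G$-variety and let $B$ be a Borel subgroup of $G$. Then $\md(B,X)$ equals the complexity of $X$. \hfill$\square$
\end{thm}

\subsection{Kronecker duality}
The following is the argument of \cite[Theorem 3]{fmss}; see also \cite{to}.

\begin{prop}\label{kron.prop}
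Let $X$ be a complete variety such that the map $A_*(X)\otimes A_*(Y)\to A_*(X\times Y)$ is bijective for every $Y$. Then
$$A^i(X)\to\Hom(A_i(X),\Q),\qquad c\mapsto\deg(c\cap -),$$
is bijective for every $i$. \hfill$\square$
\end{prop}

\section{Rational cells of small complexity}

Let $E(Y)\in\mathbb{Z}[u,v]$ be the Hodge--Deligne polynomial of $H^*_c(Y)$. It is additive over stratifications and multiplicative over products. We write $E_2(Y)$ for the sum of those terms $a_{pq}u^pv^q$ of $E(Y)$ with $p-q=2$.

\begin{prop}\label{ab.prop}
Let $B$ be a connected solvable group and let $Y$ be a $B$-variety with $\md(B,Y)\leq 2$. If $E_2(Y)=0$, then $M^c(Y)\in\Ab$.
\end{prop}

\begin{proof}
By Theorem \ref{ros.thm} and Noetherian induction, $Y$ has a finite filtration by closed $B$-stable subsets whose successive differences are
$$Y_\alpha\simeq S_\alpha\times\G^{r_\alpha}\times\A^{s_\alpha},$$
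with $S_\alpha$ irreducible of dimension at most two. If $S_\alpha$ is a surface, let $p_\alpha$ be the geometric genus of a smooth projective model $\overline S_\alpha$. Otherwise put $p_\alpha=0$.

Curves and points have $E_2=0$, so $E_2$ is a birational invariant of surfaces. Thus $E_2(S_\alpha)=p_\alpha u^2$ in all cases. It follows that
$$E_2(Y)=u^2\sum_\alpha p_\alpha\,(uv-1)^{r_\alpha}(uv)^{s_\alpha}.$$
Set $u=v=2$. The right-hand side becomes a combination of the non-negative integers $p_\alpha$ with positive coefficients. Hence every $p_\alpha$ is zero.

By Theorem \ref{bloch.thm}, each of the motives $M(\overline S_\alpha)$ lies in $\Ab$. The surfaces $S_\alpha$ and $\overline S_\alpha$ share an open subset whose complements have dimension at most one. So the localization triangles give $M^c(S_\alpha)\in\Ab$ for all $\alpha$. Therefore $M^c(Y_\alpha)\in\Ab$, and finally $M^c(Y)\in\Ab$.
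\end{proof}

\begin{thm}\label{cell.thm}
Let $B$ be a connected solvable group and let $Y$ be a $B$-variety of dimension $d$ with $\md(B,Y)\leq 2$. If $H^*_c(Y)$ is one-dimensional, then $Y$ is irreducible and its fundamental class is an isomorphism
$$\L^d\xrightarrow{\;\sim\;}M^c(Y).$$
In particular, $A_*(Y)=\Q\,[Y]$.
\end{thm}

\begin{proof}
The dimension of $H^{2d}_c(Y)$ is the number of $d$-dimensional components of $Y$. So there is exactly one such component $Y'$, and $H^*_c(Y)=H^{2d}_c(Y)=\Q(-d)$. Hence $E(Y)=(uv)^d$, and Proposition \ref{ab.prop} gives $M^c(Y)\in\Ab$.

The class $[Y']$ is a morphism $\L^d\to M^c(Y)$ whose realization is an isomorphism. By Theorem \ref{cons.thm} it is an isomorphism. Thus $A_k(Y)=\Hom(\L^k,\L^d)$, which is $\Q$ for $k=d$ and zero otherwise. The classes of the irreducible components of a variety are linearly independent, so $Y=Y'$.
\end{proof}

\begin{cor}\label{cell.cor}
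Let $X$ be an irreducible $G$-variety of complexity at most two, with an attractive $T$-fixed point $x$. Let $X_x$ be the open affine $T$-stable neighborhood of $x$. If $X_x$ is rationally smooth, then it is an algebraic rational cell. In particular, every rational cell of dimension at most three is an algebraic rational cell.
\end{cor}

\begin{proof}
Choose a regular one-parameter subgroup $\lambda$ of $T$ with positive weights on $T_xX$. Then $X_x$ is the set of points that $\lambda$ contracts to $x$. It is therefore stable under the Borel subgroup $B$ whose roots are positive on $\lambda$. By Theorem \ref{vin.thm}, $\md(B,X_x)\leq 2$.

Since $X_x$ is contractible and rationally smooth, $H^*_c(X_x)$ is one-dimensional by Poincar\'e duality. Now apply Theorem \ref{cell.thm}. For the last assertion take $G=T$ and $X=X_x$.
\end{proof}

\begin{rem}\label{fake.rem}
The affine cone over a fake projective plane $S$ is a rational cell of dimension three. It is an algebraic rational cell if and only if $A_0(S)=\Q$. So Corollary \ref{cell.cor} contains Bloch's conjecture for these surfaces.
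\end{rem}

For reductive monoids with zero, the two kinds of cells coincide \cite[Corollary 5.7]{go:alg}. This does not extend to spherical varieties.

\begin{ex}\label{sph.ex}
Let $Y\subset\A^5$ be the hypersurface
$$x_1^2+x_2^2+x_3^2=tz^2.$$
Let $G=SO_3\times\G^2$ act by $(g,a,b)\cdot(x,z,t)=(ab\,gx,\,az,\,b^2t)$. The origin is attractive. The singular locus of $Y$ is the $t$-axis, so $Y$ is normal.

The open subset $\{z\neq0\}$ is $\A^3\times\G$, with coordinates $(x,z)$, and $\G^2$ scales the two factors independently. As $\A^3$ is a spherical $SO_3\times\G$-module, $Y$ is spherical.

The Chow group of $\{z\neq 0\}$ is spanned by its fundamental class. The same holds for $\{z=0\}\simeq\A^1\times(\A^2/\pm1)$, whose class in $Y$ is ${\rm div}(z)$. Hence $A_*(Y)=\Q\,[Y]$, and $Y$ is an algebraic rational cell.

Yet near $(x,z,t)=(0,0,1)$, the variety $Y$ is analytically the product of a line and the cone over a smooth quadric surface. So $Y$ is not rationally smooth.
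\end{ex}

\section{Rationally smooth projective varieties}

Let $X$ be a projective $T$-variety with $X^T=\{x_1,\ldots,x_m\}$. Let $\lambda$ be a {\em generic} one-parameter subgroup, meaning that $X^\lambda=X^T$. Denote by $C_j$ and $C_j^-$ the cells of $x_j$ for $\lambda$ and $-\lambda$. They are affine, and $x_j$ is attractive in each of them. We number the fixed points so that
$$\Sigma_j=C_1\cup\cdots\cup C_j$$
is closed for all $j$; see \cite[Section 2.1]{go:alg}.

We do not assume that the cells are rationally smooth. The next lemma replaces that assumption. It is a special case of the results of Kirwan \cite{kir} and Braden \cite{bra} on intersection homology, and we include the argument.

\begin{lem}\label{one.lem}
If $X$ is irreducible and rationally smooth, then $H^*_c(C_j)$ is one-dimensional for every $j$.
\end{lem}

\begin{proof}
Let $n=\dim X$. Apply Braden's theorem \cite[Theorem 1]{bra} to the sheaf $\Q_X$ on the ambient projective space. It says that restriction from cohomology with supports in $C_j^-$,
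$$H^k_{C_j^-}(X)\to H^k_{\{x_j\}}(C_j)\to H^k_c(C_j),$$
is an isomorphism. This is a morphism of mixed Hodge structures. Its target has weights $\leq k$. By rational smoothness its source is $H_c^{2n-k}(C_j^-)^\vee(-n)$, which has weights $\geq k$. So $H^k_c(C_j)$ is pure of weight $k$.

Since $H^k(\Sigma_{j-1})$ has weights $\leq k$, the connecting maps $H^k(\Sigma_{j-1})\to H^{k+1}_c(C_j)$ vanish. Hence
$$\sum_j\dim H^*_c(C_j)=\dim H^*(X).$$
The intersection cohomology of a projective $T$-variety is equivariantly formal \cite[Theorem 14.1]{gkm}, and here it equals $H^*(X)$. So localization gives $\dim H^*(X)=m$.

Finally, the compactly supported Euler characteristic of $C_j$ is that of its fixed locus, namely $1$. Thus each of the $m$ summands above is positive, and so equals $1$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main.thm}
Let $X$ be an irreducible, rationally smooth, projective $G$-variety of dimension $n$ and complexity at most two. Assume that $X^T$ is finite. Let $\lambda$ be any generic one-parameter subgroup of $T$, and put $d_j=\dim C_j$. Then the following hold.
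\begin{enumerate}[(i)]
\item Every cell $C_j$ is an algebraic rational cell. So $X$ is $\Q$-filtrable in the sense of \cite{go:alg}, and the classes $[\overline{C_j}]$ form a basis of $A^T_*(X)$ over $A^*_T(pt)$.
\item The classes $[\overline{C_j}]$ define an isomorphism $\bigoplus_j\L^{d_j}\simeq M(X)$.
\item The cycle map $A_*(X)\to H_*(X)$ is an isomorphism.
\item The map $A^i(X)\to A_{n-i}(X)$, $c\mapsto c\cap[X]$, is an isomorphism for all $i$. In particular, $A_*(X)$ carries an intersection product.
\end{enumerate}
\end{thm}

\begin{proof}
(i) As in the proof of \cite[Theorem 6.3]{go:alg}, consider the parabolic subgroup $G(\lambda)$ of those $g$ for which $\lambda(t)g\lambda(t)^{-1}$ has a limit at $t=0$. The limit lies in the centralizer of $\lambda$. This centralizer is connected, so it fixes the finite set $X^\lambda$ pointwise. It follows that each $C_j$ is stable under $G(\lambda)$, and hence under a Borel subgroup $B$ of $G$.

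By Theorem \ref{vin.thm}, $\md(B,C_j)\leq2$. Lemma \ref{one.lem} and Theorem \ref{cell.thm} now show that
$$[C_j]:\L^{d_j}\to M^c(C_j)$$
is an isomorphism. So $C_j$ is an algebraic rational cell. The assertion on $A^T_*(X)$ follows from \cite[Theorem 4.4]{go:alg}.

\smallskip

(ii) The classes of the cell closures give morphisms $\bigoplus_{i\leq j}\L^{d_i}\to M(\Sigma_j)$. They are compatible with the triangles
$$M(\Sigma_{j-1})\to M(\Sigma_j)\to M^c(C_j)\to M(\Sigma_{j-1})[1],$$
because $[\overline{C_j}]$ restricts to $[C_j]$. By induction on $j$ they are isomorphisms.

\smallskip

(iii) By (ii), the classes $[\overline{C_j}]$ form a basis of both sides.

\smallskip

(iv) By (ii), we have $A_k(X\times Y)=\bigoplus_j[\overline{C_j}]\times A_{k-d_j}(Y)$ for every $Y$. So Proposition \ref{kron.prop} applies. Together with (iii) and topological Poincar\'e duality, it gives
$$\dim A^i(X)=\dim H_{2i}(X)=\dim H_{2n-2i}(X)=\dim A_{n-i}(X).$$
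It remains to prove injectivity. Let $c\in A^i(X)$ satisfy $c\cap[X]=0$, and let $\pi:\widetilde X\to X$ be a projective resolution.

Take $\gamma\in H^{2n-2i}(X)$. By (ii), $\gamma$ is the realization of a morphism $M(X)\to\L^{n-i}$. Composing with $M(\widetilde X)\to M(X)$, we obtain a cycle $z\in A_i(\widetilde X)$ with cohomology class $\pi^*\gamma$. The projection formula gives
$$\deg(c\cap\pi_*z)=\deg(\pi^*c\cap z)=\big\langle\pi^*\gamma,\;\pi^*c\cap[\widetilde X]\big\rangle=\big\langle\gamma,\;c\cap[X]\big\rangle=0.$$
The homology class of $\pi_*z$ is $\gamma\cap[X]$. As $\gamma$ varies, these classes fill $H_{2i}(X)$. So, by (iii), the cycles $\pi_*z$ span $A_i(X)$. Proposition \ref{kron.prop} now yields $c=0$.
\end{proof}

\begin{cor}
The conclusions of Theorem \ref{main.thm} hold for every irreducible, rationally smooth, projective $\G$-variety of dimension at most three with finitely many fixed points. \hfill$\square$
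\end{cor}

\section{Connections with finite-dimensional motives}

A Chow motive is {\em finite-dimensional} if it is the sum of a motive killed by some exterior power and a motive killed by some symmetric power \cite{kim}. Kimura and O'Sullivan conjectured that this always holds. To our knowledge the conjecture is open even for general quartic surfaces. In this section we show that, for hypersurfaces, it would follow from Corollary \ref{cell.cor} without the bound on complexity. The construction uses sums of forms in disjoint sets of variables, as in Shioda and Katsura \cite{sk}, together with the Cayley trick.

\subsection*{Further notation}
Let $f$ be a form of degree $d\geq2$ in $n\geq3$ variables which defines a smooth hypersurface $Y\subset\P^{n-1}$. Let $h$ be the hyperplane class. The primitive motive of $Y$ is $N=(Y,p)$, where
$$p=\Delta_Y-\frac1d\sum_{k=0}^{n-2}h^k\times h^{n-2-k}.$$
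Then $M(Y)$ is the sum of $N$ and Tate motives, and $p$ kills the powers of $h$. Let $b$ be the dimension of the primitive middle cohomology of $Y$. Fix an integer $m>b$, with $m\geq2$.

\subsection{A rational cell attached to a hypersurface}
Let $Z\subset\A^2\times(\A^n)^m$ be the zero set of
$$F=uv+f(x_1)+\cdots+f(x_m).$$
Put $\Gamma=(\mu_2\times\mu_d^m)\rtimes S_m$. Here $\mu_2$ scales $(u,v)$, the $i$-th copy of $\mu_d$ scales the vector $x_i$, and $S_m$ permutes the $x_i$. In addition, if $n$ is even, we let the odd permutations exchange $u$ and $v$. Then $\Gamma$ preserves $F$. Define
$$X=Z/\Gamma.$$
Let $\G$ act with weight $d$ on $u,v$ and weight $2$ on the $x_i$. The origin is an attractive fixed point of $X$.

\begin{prop}\label{rs.prop}
The variety $X$ is a rational cell, of dimension $mn+1$.
\end{prop}

\begin{proof}
The origin is the only critical point of $F$. So $X\setminus\{0\}$ has quotient singularities and is rationally smooth. We must show that it has the rational cohomology of a sphere.

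Let $V$ be the reduced cohomology of the Milnor fiber of $F$. Apart from its bottom and top classes, the cohomology of $Z\setminus\{0\}$ is given by the kernel and cokernel of the monodromy minus the identity on $V$. This description is $\Gamma$-equivariant. It therefore suffices to show that $V^\Gamma=0$.

As a $\Gamma$-module, $V\otimes\C$ is the space $\Omega_F$ of polynomial forms of top degree modulo multiples of $dF$ \cite{wa}. We have
$$\Omega_F=\C\,du\wedge dv\otimes\Omega_f^{\otimes m}.$$
By Griffiths' description of primitive cohomology, $W=\Omega_f^{\mu_d}$ has dimension $b$. The invariants of $\mu_2\times\mu_d^m$ in $\Omega_F$ are $du\wedge dv\otimes W^{\otimes m}$.

A transposition exchanges two tensor factors. It introduces a sign $(-1)^n$, because it exchanges two $n$-forms. When $n$ is even it also changes the sign of $du\wedge dv$. The total sign is $-1$ in both cases. Hence $\Omega_F^\Gamma\simeq\bigwedge^mW$, which is zero since $m>b$.
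\end{proof}

\subsection{Its Chow groups}

\begin{thm}\label{kimura.thm}
Suppose that the rational cell $X$ is an algebraic rational cell. Then $\Sym^mN=0$ if $n$ is odd, and $\bigwedge^mN=0$ if $n$ is even. In particular, the motive of $Y$ is finite-dimensional.
\end{thm}

\begin{proof}
To treat all the summands of $F$ alike, put $(P_0,f_0,d_0)=(\P^1,uv,2)$, and $(P_i,f_i,d_i)=(\P^{n-1},f,d)$ for $1\leq i\leq m$. Let $Y_i\subset P_i$ be the zero set of $f_i$, with hyperplane class $h_i$ and primitive motive $N_i=(Y_i,p_i)$. Thus $Y_0$ consists of two points, $N_0$ is the unit motive, and exchanging $u$ and $v$ acts on $N_0$ by $-1$. Set
$$\mathcal N=N_0\otimes\cdots\otimes N_m,\qquad \mathcal Y=Y_0\times\cdots\times Y_m.$$
The $S_m$-invariant summand of $\mathcal N$ is $\Sym^mN$ for odd $n$, and $\bigwedge^mN$ for even $n$. A Chow motive over $\C$ whose Chow groups all vanish is zero \cite[Lemma 1]{gg}. So it suffices to show that $A_*(\mathcal N)^{S_m}=0$.

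\smallskip

Let $\mathcal E=\bigoplus_i\mathcal O_{P_i}(-d_i)$ on $\prod_iP_i$. Let $\P(\mathcal E)$ be its bundle of lines, with fiber coordinates $t_0,\ldots,t_m$, and put $\zeta=c_1(\mathcal O(1))$. Consider the hypersurface
$$H=\Big\{\sum_it_if_i=0\Big\}\subset\P(\mathcal E).$$
It is smooth, because the section $(f_0,\ldots,f_m)$ of $\mathcal E^\vee$ vanishes transversally along $\mathcal Y$. It contains the $\P^m$-bundle $\pi:J=\P(\mathcal E|_{\mathcal Y})\to\mathcal Y$. Denote the inclusion by $\iota:J\to H$, and define the $S_m$-equivariant map
$$q=(p_0\otimes\cdots\otimes p_m)_*\,\pi_*\,\iota^*:A_*(H)\to A_*(\mathcal N).$$
It has the following three properties.

\smallskip

(a) {\em The map $q$ is surjective.} The normal bundle of $J$ in $H$ is the kernel of $\pi^*\mathcal E^\vee\to\mathcal O(1)$. On a fiber of $\pi$ it is $\Omega^1_{\P^m}(1)$, whose top Chern class has degree $(-1)^m$. The self-intersection formula gives $\pi_*\iota^*\iota_*\pi^*=(-1)^m\,{\rm id}$.

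\smallskip

(b) {\em The map $q$ kills the powers of $\zeta$.} Indeed, $\pi_*\iota^*\zeta^k$ is a Segre class of $\mathcal E|_{\mathcal Y}$, and hence a polynomial in the $h_i$.

\smallskip

(c) {\em The map $q$ kills the cycles supported on $D_i=H\cap\{t_i=0\}$.} Let $H_i$ and $J_i$ be the analogues of $H$ and $J$ obtained by omitting the index $i$. Then $D_i=H_i\times P_i$, and $D_i$ meets $J$ transversally in $J_i\times Y_i$. The group $A_*(D_i)$ is spanned by classes $\alpha\times h_i^k$, with $\alpha\in A_*(H_i)$. By transversality, $\pi_*\iota^*$ sends such a class to a product $\alpha'\times h_i^k$, where $\alpha'$ is a cycle on $\prod_{l\neq i}Y_l$. This product is killed by $p_i$.

\smallskip

Let $H^\circ=H\setminus\bigcup_iD_i$. By (a) and (c), $q$ induces a surjection $A_*(H^\circ)\to A_*(\mathcal N)$. Taking invariants, we obtain a surjection
$$A_*(H^\circ/S_m)=A_*(H^\circ)^{S_m}\longrightarrow A_*(\mathcal N)^{S_m}.$$

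Now $(\A^n\setminus\{0\})/\mu_d$ is the complement of the zero section in $\mathcal O_{\P^{n-1}}(-d)$, and similarly for $(\A^2\setminus\{0\})/\mu_2$. Our $\G$ acts on the fibers of each of these bundles with the same weight $2d$. Hence $H^\circ/S_m$ is the open subset of $\P(X)$ where $(u,v)$ and all the $x_i$ are non-zero. Moreover, the natural ample class of $\P(X)$ pulls back to a multiple of $\zeta$ on $H^\circ$.

By hypothesis each $A_k(\P(X))$ has dimension at most one, so $A_*(\P(X))$ is spanned by the powers of this ample class. Restriction to an open subset is surjective. Therefore $A_*(H^\circ)^{S_m}$ is spanned by the powers of $\zeta$. By (b) we conclude that $A_*(\mathcal N)^{S_m}=0$.
\end{proof}

\begin{cor}
If every rational cell is an algebraic rational cell, then every smooth complex projective hypersurface has a finite-dimensional motive. \hfill$\square$
\end{cor}

For a quartic surface one has $n=4$ and $b=21$. So its finite-dimensionality would follow from the triviality of the Chow groups of a single rational cell, of dimension $89$, with only quotient singularities away from the vertex.

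\end{document}
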